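\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\sat}{{\rm sat}}
\newcommand{\avg}{{\rm avg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\op}{{\rm op}}
\newcommand{\tp}{{\sf T}}

\begin{document}

\title{A Tight Bound for Bounded-Degree Max-3-Sat,\\ with an Application to Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a CNF formula with $m$ clauses of size three, no two of them on the same three variables, in which every variable occurs at most $D$ times. An argument of H{\aa}stad (2000) shows that $\frac78m+\Omega(m/D)$ clauses can be satisfied, and Barak et al.\ (2015) asked whether this is best possible. We show that it is not, and we determine the right order: one can always satisfy $\frac78m+\Omega(m/\sqrt{D\log D})$ clauses, and this bound is tight, including the logarithm. The assignment can be found in randomized polynomial time.

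We apply the bound to Boolean constraint satisfaction problems of arity at most three and degree $D$. The advantage of an optimal assignment over a random one can be approximated within a factor $O(\sqrt{D\log D})$, and this is optimal unless ${\sf NP}={\sf RP}$. This improves both the factor $O(D)$ of H{\aa}stad and the lower bound $\Omega(\sqrt D)$ of Trevisan (2001).
\end{abstract}

\section{Introduction}

An {\em instance} $F$ is a list of $m$ constraints, each on at most three Boolean variables. It has {\em degree} at most $D$ if no variable occurs in more than $D$ constraints; we always take $D\ge2$. We write $\sat_x(F)$ for the number of constraints satisfied by an assignment $x$, and $\sat(F)$ and $\avg(F)$ for the maximum and the average of this number. In a {\em 3-CNF formula} every constraint is a clause on exactly three variables, so $\avg(F)=\frac78m$. The formula is {\em simple} if no two clauses have the same set of variables.

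H{\aa}stad \cite{Has00} showed how to beat the average on instances of bounded degree. For simple 3-CNF formulas his argument gives $\sat(F)\ge\frac78m+\Omega(m/D)$, while random formulas show that the gain can be as small as $O(m/\sqrt D)$. Barak et al.\ \cite{Barak} obtained a gain of $\Omega(m/\sqrt D)$ for systems of parity constraints of odd arity and for triangle-free instances. They also observed that some 2-CNF formulas allow a gain of only $O(m/D)$, and they left open whether the same holds for 3-CNF formulas.

We answer this question. Every simple 3-CNF formula of degree at most $D$ satisfies
\begin{equation}\label{eq:main}
\sat(F)\ge\frac78m+\frac{c\,m}{\sqrt{D\log D}}
\end{equation}
for an absolute constant $c>0$, and only the value of $c$ can be improved. Thus neither of the two earlier estimates gives the right order, and random formulas are not the worst case.

Bound (\ref{eq:main}) has an application to approximation. Following H{\aa}stad and Venkatesh \cite{HV}, we say that an algorithm {\em approximates the advantage within a factor $\gamma$} if it finds an assignment $x$ with
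\begin{equation}\label{eq:adv}
\sat_x(F)-\avg(F)\ge\frac1\gamma\bigl(\sat(F)-\avg(F)\bigr).
\end{equation}
The algorithm of \cite{Has00} achieves $\gamma=O(D)$. Trevisan's reduction \cite{Tre} shows that $\gamma=\Omega(\sqrt D)$ is necessary unless ${\sf NP}={\sf RP}$, and by \cite{Barak} this is the right order for parity constraints on three variables. We prove that for arbitrary constraints on at most three variables the right order is $\sqrt{D\log D}$. Recent work extends Trevisan's bound to linear constraints over larger fields \cite{KSE} and studies bounded-degree instances of arity two \cite{GHLMM}.

Our starting point is the method by which Gutin, Jones, Scheder and Yeo \cite{GJSY} improved the bound $\frac23m$ for 3-satisfiable formulas. They set one group of variables at random and choose a second group in response to the first, so that the fluctuations of the first group turn into a gain. The clauses that this step ignores are paid for by a second bound, which is strong exactly when those clauses matter. A random step followed by a greedy step also underlies \cite{Barak}, where triangle-freeness keeps the greedy choices in a constraint independent. In our setting these choices can be strongly correlated. We control the correlations by performing the random step at one of about $\log D$ spectral scales, and our construction shows that the resulting loss cannot be avoided.

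Section \ref{sec:pre} collects notation and tools. Section \ref{sec:main} states three propositions and derives our results from them. The propositions are proved in Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three}, and Section \ref{sec:disc} lists some open problems.

\begin{remark}
{\rm The question of Barak et al.\ needs some restriction on the formula, since the eight clauses on three variables allow no gain at all. They assume distinct variable sets for parity constraints and their 2-CNF example is simple, so we read their question as one about simple formulas. Theorem \ref{thm:main} below gives a bound for every instance, and our approximation algorithm needs no such restriction.}
\end{remark}

\section{Preliminaries}\label{sec:pre}

We represent {\sc true} by $1$ and {\sc false} by $-1$. To an instance $F$ we associate the multilinear polynomial $f(x)=8(\sat_x(F)-\avg(F))$. A clause whose literals have values $a,b,c$ contributes
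\begin{equation}\label{eq:clause}
a+b+c-ab-ac-bc+abc
\end{equation}
to $f$. Given a point of $[-1,1]^n$, we can round its coordinates independently to $\pm1$ without changing the expected value of $f$. We therefore allow such points as assignments.

\begin{definition}
A multilinear polynomial $f$ of degree at most three is {\em $D$-bounded} if it has integer coefficients and no constant term, and for each variable the absolute values of the coefficients of the monomials containing it sum to at most $D$. We write $f=f_1+f_2+f_3$ for its homogeneous parts and $\|f_j\|_1$ for the sum of the absolute values of the coefficients of $f_j$.
\end{definition}

The polynomial of an instance of degree at most $D$ is $16D$-bounded. By (\ref{eq:clause}), a simple 3-CNF formula has $\|f_3\|_1=m$.

For vectors, matrices and tensors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the entrywise Euclidean inner product and norm. The operator norm is $\|\cdot\|_\op$, and $\preceq$ is the positive semidefinite order.

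\begin{definition}
Write $f_2(x)=x^\tp Qx$, where $Q$ is symmetric with zero diagonal. We denote by $\theta$ the sum of the positive eigenvalues of $Q$.
\end{definition}

Since $\tr\,Q=0$, the negative eigenvalues of $Q$ sum to $-\theta$. Hence
\begin{equation}\label{eq:theta}
\langle Q,S\rangle\ge-\theta\quad\mbox{if } 0\preceq S\preceq I,\qquad\mbox{and}\qquad \|f_2\|_1\le2D\theta\quad\mbox{if $f$ is $D$-bounded.}
\end{equation}
For the second inequality, pair $Q$ with its matrix of signs, which has operator norm at most $D$.

We use the following standard facts; see \cite{BLM} and \cite[Section 2.2]{AT}.
\begin{description}
\item[Sheppard.] Jointly Gaussian standard variables $g,g'$ with correlation $\rho$ satisfy $\E[{\rm sgn}(g)\,{\rm sgn}(g')]=\frac2\pi\arcsin\rho$.
\item[Poincar\'e.] If $g$ is a Gaussian vector with covariance $\Sigma$ and $\phi$ is Lipschitz, then ${\rm Var}\,\phi(g)\le\|\Sigma\|_\op\,\E\|\nabla\phi(g)\|^2$.
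\item[Sudakov--Fernique.] If two continuous Gaussian processes on a compact set have the same mean function, and each increment of the first has variance at most that of the same increment of the second, then the expected maximum of the first is at most that of the second.
\item[Chernoff.] A sum of independent $[0,1]$-valued variables with mean at most $\omega$ is at least $6\omega$ with probability at most $2^{-6\omega}$.
\item[McDiarmid.] If changing the $i$th of several independent variables changes a function of them by at most $c_i$, then the function exceeds its mean by $s$ with probability at most $\exp(-2s^2/\sum_ic_i^2)$.
\end{description}
As usual, we describe algorithms as if eigenvectors and Gaussian variables could be computed exactly; polynomially many bits of precision suffice.

Our hardness result starts from parity constraints with a mixing property.

\begin{definition}
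A {\em system} is a list of quadruples $(a,b,c,\sigma)$, where $a,b,c$ are labels and $\sigma=\pm1$. Expectations refer to a uniformly random entry of the list. The {\em bias} of the system is the maximum of $\E[\sigma\phi(a)\psi(b)\chi(c)]$ over all functions $\phi,\psi,\chi$ with values in $[-1,1]$. The system is {\em $\eta$-smooth} if, for every $\phi$ with values in $[0,1]$, both $\E[\phi(a)\mid b]$ and $\E[\phi(a)\mid c]$ have variance at most $\eta$.
\end{definition}

The next proof hides one coordinate among many dummy coordinates, a device familiar from smooth label cover \cite{Khot}.

\begin{lemma}\label{lem:smooth}
For every $\eta>0$, it is {\sf NP}-hard to distinguish $\eta$-smooth systems of bias at least $1-\eta$ from $\eta$-smooth systems of bias at most $\eta$.
\end{lemma}
\begin{proof}
Let $\epsilon=\eta/9$. H{\aa}stad \cite{Has01} proved that, for equations $x_ax_bx_c=\sigma$ on three distinct variables, it is {\sf NP}-hard to distinguish whether a $1-\epsilon$ fraction can be satisfied or at most a $\frac12+\epsilon$ fraction can. List each equation in all six orders. Then $a,b,c$ have a common marginal $\pi$, and the trilinear form $B(\phi,\psi,\chi)=\E[\sigma\phi(a)\psi(b)\chi(c)]$ is symmetric. In the first case the bias is at least $1-2\epsilon$. In the second case $|B(x,x,x)|\le2\epsilon$ on $[-1,1]^n$, because this polynomial is odd and multilinear. Now $6B(\phi,\psi,\chi)$ is the average of $s_1s_2s_3B(u,u,u)$ over signs $s_1,s_2,s_3$, where $u=s_1\phi+s_2\psi+s_3\chi$. So the bias is at most $27\cdot2\epsilon/6=\eta$.

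Let $k=\lceil1/\eta\rceil$. Independently of $(a,b,c,\sigma)$, draw a tuple $z$ from $\pi^k$ and a uniform position $p\le k$. Let $b'$ and $c'$ be obtained from $z$ by writing $b$ and $c$, respectively, in position $p$. The quadruples $(a,b',c',\sigma)$ form a system of polynomial size. In the first case, give each tuple the product of the values of its entries; the dummy entries cancel and the bias is still at least $1-2\epsilon$. In the second case, conditioning on $z$ and $p$ shows that the bias is still at most $\eta$. Finally, $b'$ has distribution $\pi^k$ and is independent of $p$. Hence $\E[\phi(a)\mid b']=\frac1k\sum_i\E[\phi(a)\mid b=b'_i]$ is an average of $k$ independent $[0,1]$-valued variables, and its variance is at most $\eta$. The same holds for $c'$.
\end{proof}

\section{Main Results}\label{sec:main}

Our bound depends only on the cubic part of the polynomial, whatever the other two parts are.

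\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, given a $D$-bounded polynomial $f$, we can sample in polynomial time an assignment $x$ with
$\E f(x)\ge c\|f_3\|_1/\sqrt{D\log D}$.
\end{theorem}

We prove it by combining two bounds, of which the first is good for large $\theta$ and the second for small $\theta$.

\begin{proposition}\label{prop:one}
Given a $D$-bounded polynomial $f$, we can sample in polynomial time an assignment $x$ with $\E f(x)=\theta/4$.
\end{proposition}

\begin{proposition}\label{prop:two}
There is an absolute constant $c'>0$ such that, given a $D$-bounded polynomial $f$, we can sample in polynomial time an assignment $x$ with $\E f(x)\ge c'\|f_3\|_1/\sqrt{D\log D}-\theta$.
\end{proposition}

Using the first assignment with probability $\frac45$ and the second with probability $\frac15$ cancels $\theta$ and gives Theorem \ref{thm:main} with $c=c'/5$. Since $f\le nD$, an assignment of expected value at least $s>0$ has value at least $s/2$ with probability at least $s/(2nD)$. So for the polynomial of an instance, polynomially many repetitions turn our bounds on expectations into bounds that hold with high probability.

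Both of our negative results come from one construction.

\begin{proposition}\label{prop:three}
There is an absolute constant $C$ such that for every sufficiently large $D$ there are $\eta>0$ and a randomized polynomial-time algorithm with the following property. It maps each $\eta$-smooth system to a simple 3-CNF formula $F$ of degree at most $D$, with $m$ clauses say, such that with probability at least $\frac23$:
\begin{enumerate}
\item[(i)] if the bias is at least $1-\eta$, then $\sat(F)\ge0.99m$;
\item[(ii)] if the bias is at most $\eta$, then $\sat(F)\le\frac78m+Cm/\sqrt{D\log D}$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:tight}
The infimum of $\sat(F)/m-\frac78$ over all nonempty simple 3-CNF formulas of degree at most $D$ is $\Theta(1/\sqrt{D\log D})$.
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{thm:main} with $\|f_3\|_1=m$. For the upper bound, apply Proposition \ref{prop:three} to the system with the two entries $(a,b,c,1)$ and $(a,b,c,-1)$. It has bias $0$ and is $\eta$-smooth for every $\eta$.
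\end{proof}

\begin{theorem}\label{thm:approx}
On instances of degree at most $D$, the advantage can be approximated within a factor $O(\sqrt{D\log D})$ in randomized polynomial time. Unless ${\sf NP}={\sf RP}$, there is a constant $c''>0$ such that, for every sufficiently large $D$, it cannot be approximated within $c''\sqrt{D\log D}$ in randomized polynomial time, even on simple 3-CNF formulas.
\end{theorem}
\begin{proof}
Replacing $D$ by $16D$, we may assume that $f$ is $D$-bounded. Let $\delta=1/\sqrt D$. We sample four assignments and keep the best. Two of them are given by Proposition \ref{prop:one} and Theorem \ref{thm:main}.

In the third, $x_i$ is $\delta$ times the sign of its coefficient in $f_1$. By (\ref{eq:theta}), its value is at least
$$\delta\|f_1\|_1-\delta^2\|f_2\|_1-\delta^3\|f_3\|_1\ge\delta\|f_1\|_1-2\theta-\delta^3\|f_3\|_1.$$

The fourth comes from the semidefinite relaxation of $\max f_2$, as in \cite{CW}. Find $S\succeq0$ with unit diagonal and $\langle Q,S\rangle\ge\frac12\max f_2$, and take the signs of a Gaussian vector with covariance $(1-\delta)I+\delta S$. By symmetry $f_1$ and $f_3$ have mean zero. Since $|\arcsin t-t|\le|t|^3$ on $[-1,1]$, Sheppard's formula and (\ref{eq:theta}) show that the expected value is at least
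$$\frac2\pi\bigl(\delta\langle Q,S\rangle-\delta^3\|f_2\|_1\bigr)\ge\frac\delta\pi\max f_2-2\theta.$$

Let $s$ be the largest of the four expected values. The first two bounds give $\theta\le4s$ and $\|f_3\|_1=O(s\sqrt{D\log D})$. The last two then give $\|f_1\|_1=O(s\sqrt D)$ and $\max f_2=O(s\sqrt D)$. Hence $\max f\le\|f_1\|_1+\max f_2+\|f_3\|_1=O(s\sqrt{D\log D})$, as required.

For the second statement let $c''=1/(10C)$. In case (i) of Proposition \ref{prop:three} the advantage exceeds $m/10$, so such an algorithm would find an assignment better than any that exists in case (ii). By Lemma \ref{lem:smooth} this gives ${\sf NP}\subseteq{\sf BPP}$, and so ${\sf NP}={\sf RP}$.
\end{proof}

\section{Proof of Proposition \ref{prop:one}}\label{sec:one}

Sums of eigenvalues have been used to find large cuts by R\"aty and Tomon \cite{RT}. To round without losing a logarithm, we invert Sheppard's formula in advance, following Krivine \cite{Kri}.

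Let $P$ be the orthogonal projection onto the span of the eigenvectors of $Q$ with positive eigenvalues. Every entrywise power of $P$ has operator norm at most $1$. So the matrix with entries $\sin(\pi P_{ij}/8)$ has operator norm at most $\sinh(\pi/8)<\frac12$. Raise its diagonal entries to $1$. Each of them increases by at least $\frac12$, so the new matrix is positive semidefinite.

Let $x$ be the vector of signs of a centered Gaussian vector with this covariance. Then $\E[x_ix_j]=P_{ij}/4$ for $i\ne j$, and the monomials of odd degree have mean zero. Therefore $\E f(x)=\langle Q,P\rangle/4=\theta/4$. \qed

\section{Proof of Proposition \ref{prop:two}}\label{sec:two}

By (\ref{eq:theta}), it is enough to find a random point $v$ with mean zero and $\E vv^\tp\preceq I$ at which $f_3$ is large on average. The main step is Lemma \ref{lem:tensor}, and we prepare for it with two short lemmas.

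For a set $W$ of variables, let $f_3[W]$ consist of the terms of $f_3$ whose variables all lie in $W$. Let $\|f_3[W]\|^2$ be the sum of its squared coefficients. The {\em influence} of a variable in $f_3[W]$ is the same sum over the terms that contain the variable.

\begin{lemma}\label{lem:peel}
If $f$ is $D$-bounded and $f_3\ne0$, we can find in polynomial time a set $W$ such that the largest influence $\tau^2$ in $f_3[W]$ is positive and $\|f_3[W]\|^2/\tau\ge\|f_3\|_1/(5\sqrt D)$.
\end{lemma}
\begin{proof}
Repeatedly delete a variable of largest influence, together with its terms, until no term is left. Let $\tau_1^2\ge\tau_2^2\ge\cdots$ be the influences at the times of deletion. Let $W$ be the set remaining before a step $t$ that maximizes $\sum_{s\ge t}\tau_s^2/\tau_t$, and call the maximum $G$. Then $G=\|f_3[W]\|^2/\tau$, and $\sum_{\tau_s\le u}\tau_s^2\le Gu$ for every $u>0$.

The coefficients are integers, so $\|f_3\|_1\le\sum_s\min(D,\tau_s^2)$. The steps with $\tau_s\le\sqrt D$ contribute at most $G\sqrt D$. For each $j\ge0$ there are at most $2^{1-j}G/\sqrt D$ steps with $2^j\sqrt D<\tau_s\le2^{j+1}\sqrt D$. Together these steps contribute at most $4G\sqrt D$.
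\end{proof}

Fix $M=288$. For a vector $u$, let $[u]$ be obtained by moving each coordinate to the nearest point of $[-M,M]$.

\begin{lemma}\label{lem:clip}
If $g$ is a centered Gaussian vector with covariance $\Sigma$ and $e=g-[g]$, then $\E ee^\tp\preceq M^{-2}\|\Sigma\|_\op\,\diag(\Sigma_{ii})$.
\end{lemma}
\begin{proof}
For a fixed vector $w$, the variable $\langle w,e\rangle$ has mean zero. Its derivative with respect to $g_i$ is $w_i$ if $|g_i|>M$ and $0$ if $|g_i|<M$. Apply the Poincar\'e inequality and $\Pr[|g_i|>M]\le\Sigma_{ii}/M^2$.
\end{proof}

For a tensor $T\in\mathbb R^{X\times Y\times Z}$ we write $T(x,y,z)=\sum T_{ijk}x_iy_jz_k$. A {\em slice} of $T$ is a matrix obtained by fixing one index.

\begin{lemma}\label{lem:tensor}
Suppose that each slice of $T$ has norm at most $1$ and at most $D$ nonzero entries. Let $\mu=\|T\|^2$ and $L=\lfloor\log_2D\rfloor+1$. We can sample in polynomial time vectors $x,y,z$ with entries in $[-M,M]$ such that
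$$\E xx^\tp\preceq5I,\qquad\E yy^\tp\preceq5I,\qquad\E zz^\tp\preceq5I,\qquad\E\,T(x,y,z)\ge\frac{\mu}{48\sqrt L}.$$
\end{lemma}
\begin{proof}
We will draw $y$ and $z$ at random and let $x$ respond to them. If the responses are correlated at scale $r$, we enlarge $y$ and $z$ so that the gain grows by a factor $r$. We can then afford to use this scale with probability only $1/(2r)$, which also divides the correlations by $r$.

\medskip\noindent{\em Scales.}
Let $K^X$ be the Gram matrix of the slices indexed by $X$, that is, $K^X_{ii'}=\sum_{j,k}T_{ijk}T_{i'jk}$. Its diagonal entries are at most $1$. For each $(j,k)$ at most $D$ entries $T_{ijk}$ are nonzero, so Cauchy--Schwarz gives $\|K^X\|_\op\le D<2^L$. Let $P^X_0$ be the spectral projection of $K^X$ for the interval $[0,2)$, and let $P^X_\ell$ be that for $[2^\ell,2^{\ell+1})$, where $1\le\ell<L$. Sums of these are denoted by $P^X_{\le\ell}$ and $P^X_{\ge\ell}$. We use the same notation for $Y$ and $Z$.

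The tensors $(P^X_a\otimes P^Y_b\otimes P^Z_c)T$ are orthogonal and sum to $T$. After permuting the roles of $X,Y,Z$, we may assume that those with $a\le b\le c$ carry at least one sixth of $\mu$. Put
$$T^\ell=(P^X_{\le\ell}\otimes P^Y_\ell\otimes P^Z_{\ge\ell})T,\qquad\mu_\ell=\|T^\ell\|^2,\qquad\mbox{so that}\quad\mu/6\le\sum_\ell\mu_\ell\le\mu.$$
Throughout, $r$ stands for $2^\ell$. We have $rP^Z_{\ge\ell}\preceq K^Z$ for $\ell\ge1$, so for every $\ell\ge0$ the diagonal entries of $rP^Z_{\ge\ell}$ are at most $1$. Likewise the numbers $a_{\ell j}=r(P^Y_\ell)_{jj}$ are at most $1$. Moreover $\sum_\ell a_{\ell j}\le2$, since $\sum_\ell rP^Y_\ell\preceq I+K^Y$.

Let $S^X_\ell$ and $S^Y_\ell$ be the Gram matrices of the slices of $T^\ell$ indexed by $X$ and by $Y$. Projecting in the other two indices can only decrease a Gram matrix, so
\begin{equation}\label{eq:gram}
S^X_\ell\preceq K^XP^X_{\le\ell}\preceq2rI,\qquad S^Y_\ell\preceq K^YP^Y_\ell\preceq2rI.
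\end{equation}
The numbers $b_{\ell i}=(S^X_\ell)_{ii}$ satisfy $b_{\ell i}\le K^X_{ii}\le1$ and $\sum_ib_{\ell i}=\mu_\ell$. Call $i\in X$ {\em bad} if $\sum_\ell b_{\ell i}>M^2/12$. There are at most $12\mu/M^2$ bad indices.

\medskip\noindent{\em The distribution.}
Choose $\ell\in\{0,\dots,L-1\}$ with probability $1/(2r)$; with the remaining probability let $x,y,z$ be zero. Given $\ell$, draw independent centered Gaussian vectors $g$ and $h$ with covariances $P^Y_\ell$ and $P^Z_{\ge\ell}$. Let $A$ be the matrix with entries $A_{ij}=\sum_kT^\ell_{ijk}h_k$. Obtain $\hat A$ from the singular value decomposition of $A$ by deleting the singular values larger than $\sqrt{12r}$. Put
$$\tilde x=\hat Ag,\qquad\tilde y=\sqrt r\,g,\qquad\tilde z=\sqrt{r/L}\,h.$$
Finally let $y=[\tilde y]$ and $z=[\tilde z]$, and let $x$ be $[\tilde x]$ with the bad coordinates set to zero. We write $\E_\ell$ for expectation given $\ell$.

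\medskip\noindent{\em Second moments.}
Given $h$, the vector $\tilde x$ is Gaussian with covariance $\hat A\hat A^\tp$. This matrix has operator norm at most $12r$ and is at most $AA^\tp$, whose mean is $S^X_\ell$. Let $e_x=\tilde x-[\tilde x]$, $e_y=\tilde y-y$ and $e_z=\tilde z-z$. Lemma \ref{lem:clip} gives
\begin{equation}\label{eq:err}
\E_\ell\,e_xe_x^\tp\preceq\frac{12r}{M^2}\diag(b_{\ell i}),\qquad
\E_\ell\,e_ye_y^\tp\preceq\frac{r}{M^2}\diag(a_{\ell j}),\qquad
\E_\ell\,e_ze_z^\tp\preceq\frac{r}{L^2M^2}I.
\end{equation}
Use $(u-e)(u-e)^\tp\preceq2uu^\tp+2ee^\tp$ and average over $\ell$. We obtain
$$\E[\tilde x][\tilde x]^\tp\preceq\sum_\ell\frac{K^XP^X_{\le\ell}}r+\frac{12}{M^2}\diag\Bigl(\sum_\ell b_{\ell i}\Bigr).$$
The first sum is at most $4I$, because an eigenvalue belonging to $P^X_a$ is less than $2^{a+1}$ and is multiplied by $\sum_{\ell\ge a}2^{-\ell}\le2^{1-a}$. The diagonal term is at most $1$ outside the bad indices. Hence $\E xx^\tp\preceq5I$. In the same way $\E yy^\tp\preceq(1+2M^{-2})I$ and $\E zz^\tp\preceq2I$. We also note that $\E_\ell\,yy^\tp\preceq4rI$ and $\E_\ell\|x\|^2\le\E_\ell\|\tilde x\|^2\le\mu_\ell$.

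\medskip\noindent{\em The gain before clipping.}
The matrix $A$ is distributed as $\sum_k\gamma_kA_k$, where the $\gamma_k$ are independent standard Gaussian variables and the $A_k$ are the slices of $T^\ell$ indexed by $Z$. Summing over the three pairings of four Gaussian factors gives
$$\E_\ell\,\tr\bigl((AA^\tp)^2\bigr)=\|S^X_\ell\|^2+\|S^Y_\ell\|^2+\sum_{k,k'}\tr\bigl((A_kA_{k'}^\tp)^2\bigr).$$
The last sum is at most $\sum_{k,k'}\|A_kA_{k'}^\tp\|^2=\|S^Y_\ell\|^2$. Both Gram matrices have trace $\mu_\ell$, so by (\ref{eq:gram}) the total is at most $6r\mu_\ell$. As $\|A\|^2-\|\hat A\|^2\le\tr((AA^\tp)^2)/(12r)$, we get $\E_\ell\|\hat A\|^2\ge\mu_\ell/2$.

Let $B$ be the matrix with entries $\sum_kT_{ijk}h_k$. Then $A=P^X_{\le\ell}BP^Y_\ell$ and $\hat A=P^X_{\le\ell}\hat AP^Y_\ell$. So, given $h$, the mean of $T(\hat Ag,g,h)$ is $\langle\hat A,BP^Y_\ell\rangle=\langle\hat A,A\rangle=\|\hat A\|^2$. Consequently
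\begin{equation}\label{eq:gain}
\E\,T(\tilde x,\tilde y,\tilde z)\ge\sum_\ell\frac1{2r}\cdot\frac r{\sqrt L}\cdot\frac{\mu_\ell}2\ge\frac\mu{24\sqrt L}.
\end{equation}

\medskip\noindent{\em The cost of clipping.}
We have
$$T(\tilde x,\tilde y,\tilde z)-T(x,y,z)=T(\tilde x-x,\tilde y,\tilde z)+T(x,e_y,\tilde z)+T(x,y,e_z).$$
We bound each term by Cauchy--Schwarz, first for fixed $\ell$ and then in the sum over $\ell$. In each term the second and third arguments are independent given $\ell$.

For the first term, let $T_i$ be the slice of $T$ at $i\in X$. The $i$th coordinate of $T(\cdot,g,h)$ has second moment $\|P^Y_\ell T_iP^Z_{\ge\ell}\|^2$, and these numbers sum over $\ell$ to at most $\|T_i\|^2\le1$. Thus $\nu_\ell=\E_\ell\|T(\cdot,g,h)\|^2$ satisfies $\sum_\ell\nu_\ell\le\mu$, and the part $\nu'_\ell$ of $\nu_\ell$ that comes from bad coordinates satisfies $\sum_\ell\nu'_\ell\le12\mu/M^2$. The entry $(AA^\tp)_{ii}$ is a nonnegative quadratic form in Gaussian variables with mean $b_{\ell i}$, so its second moment is at most $3b_{\ell i}^2$. Hence $\E_\ell\,\tilde x_i^4\le9b_{\ell i}$, and $\E_\ell\|e_x\|^2\le M^{-2}\sum_i\E_\ell\,\tilde x_i^4\le9\mu_\ell/M^2$. The vector $\tilde x-x$ agrees with $\tilde x$ on bad coordinates and with $e_x$ elsewhere. Therefore
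$$\E|T(\tilde x-x,\tilde y,\tilde z)|\le\sum_\ell\frac1{2\sqrt L}\Bigl(\sqrt{\mu_\ell\nu'_\ell}+\frac3M\sqrt{\mu_\ell\nu_\ell}\Bigr)\le\frac{4\mu}{M\sqrt L}.$$

For the second term, (\ref{eq:err}) gives $\E_\ell\|T(\cdot,e_y,\tilde z)\|^2\le r^2\nu''_\ell/(LM^2)$, where $\nu''_\ell=\sum_ja_{\ell j}K^Y_{jj}$. Since $\sum_\ell\nu''_\ell\le2\mu$,
$$\E|T(x,e_y,\tilde z)|\le\sum_\ell\frac{\sqrt{\mu_\ell\nu''_\ell}}{2M\sqrt L}\le\frac\mu{M\sqrt L}.$$

For the third term, (\ref{eq:err}) and $\E_\ell\,yy^\tp\preceq4rI$ give $\E_\ell\|T(\cdot,y,e_z)\|^2\le4r^2\mu/(L^2M^2)$. Hence
$$\E|T(x,y,e_z)|\le\sum_\ell\frac{\sqrt{\mu_\ell\,\mu}}{LM}\le\frac\mu{M\sqrt L}.$$

The three errors add up to at most $6\mu/(M\sqrt L)=\mu/(48\sqrt L)$, and the lemma follows from (\ref{eq:gain}).
\end{proof}

We can now prove Proposition \ref{prop:two}. If $f_3=0$, take a uniformly random assignment. Otherwise let $W$ and $\tau$ be as in Lemma \ref{lem:peel}. By the method of conditional expectations, partition $W$ into $X,Y,Z$ so that the terms of $f_3$ with one variable in each part carry at least $\frac29$ of $\|f_3[W]\|^2$. Let $T$ be the tensor of their coefficients divided by $\tau$. Then Lemma \ref{lem:tensor} applies, with $\mu\ge\frac29\|f_3[W]\|^2/\tau^2$.

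Take $x,y,z$ from that lemma and two independent uniform signs $s,s'$. Let $v$ be $sx/M$ on $X$, $s'y/M$ on $Y$, $ss'z/M$ on $Z$, and zero elsewhere. Because of the signs, a monomial of $v$ has mean zero unless its degrees in the three parts have the same parity. So $\E v=0$, the matrix $\E vv^\tp$ is block diagonal and at most $5M^{-2}I\preceq I$, and only the terms recorded in $T$ contribute to $\E f_3(v)$. By (\ref{eq:theta}) and Lemma \ref{lem:peel},
$$\E f(v)\ge\frac{\tau\mu}{48M^3\sqrt L}-\theta\ge\frac{\|f_3\|_1}{1080M^3\sqrt{DL}}-\theta.$$
Since $L=O(\log D)$, this is the required bound. \qed

\section{Proof of Proposition \ref{prop:three}}\label{sec:three}

As in Trevisan's reduction \cite{Tre}, we make many copies of each variable and sample constraints between the copies. In addition we group the copies into blocks of about $\log D$ different sizes, and we add clauses that penalize a block for being unbalanced. We will see that the profits available at the different sizes form a geometric series, so that in effect only a bounded number of sizes can be exploited at once.

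We first need an estimate for random signs. Its proof adapts a Gaussian comparison of van Handel \cite{vH}.

\begin{lemma}\label{lem:signs}
Consider a bipartite multigraph on $n$ vertices with real edge weights $b_e$ such that $\sum_{e\ni v}b_e^2\le s^2$ at every vertex $v$, where $s>0$. Let $\xi_e$ be independent uniform signs and let $\Lambda>0$. Then
$$\E\max_{u\in[-1,1]^n}\Bigl(\sum_{e=vw}\xi_eb_eu_vu_w-\Lambda\|u\|^2\Bigr)=O\bigl(n\min(s,\,s^3/\Lambda^2)\bigr).$$
\end{lemma}
\begin{proof}
By Jensen's inequality we may replace $\xi_e$ by $\sqrt{\pi/2}\,g_e$, with independent standard Gaussian $g_e$. Splitting $u$ into its positive and negative parts on each side of the graph gives four bilinear forms, each with penalty coefficient $\Lambda/2$. So, up to constant factors in the bound and in $\Lambda$, it suffices to treat the process $\sum_eg_eb_eu_vu_w-\Lambda\|u\|^2$ on $[0,1]^n$.

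Let $N_v(u)=(\sum_{e=vw}b_e^2u_w^2)^{1/2}$. Fix $u,\bar u\in[0,1]^n$. For an edge $e$, let $p,q$ be the values of $u$ at its ends, let $\bar p,\bar q$ be those of $\bar u$, and put
$$H_e=(p-\bar p)^2(q^2+\bar q^2)+(q-\bar q)^2(p^2+\bar p^2).$$
Since $2(pq-\bar p\bar q)=(p-\bar p)(q+\bar q)+(q-\bar q)(p+\bar p)$, we have $(pq-\bar p\bar q)^2\le H_e$. Expanding the square and using $u_v\bar u_v\ge0$ and $2N_v(u)N_v(\bar u)\le N_v(u)^2+N_v(\bar u)^2$ gives
$$\sum_v\bigl(u_vN_v(u)-\bar u_vN_v(\bar u)\bigr)^2\ge\sum_eb_e^2\Bigl(\frac{H_e}2+(p^2-\bar p^2)(q^2-\bar q^2)\Bigr).$$
It follows that
$$\sum_eb_e^2(pq-\bar p\bar q)^2\le2\sum_v\bigl(u_vN_v(u)-\bar u_vN_v(\bar u)\bigr)^2+s^2\sum_v(u_v^2-\bar u_v^2)^2.$$
By Sudakov--Fernique we may therefore replace $\sum_eg_eb_eu_vu_w$ by $\sum_v(\sqrt2\,g_vu_vN_v(u)+sg'_vu_v^2)$, where all $g_v,g'_v$ are independent standard Gaussian variables.

Now $\sqrt2\,g_vu_vN_v(u)\le sg_v^2u_v^2+N_v(u)^2/(2s)$ and $\sum_vN_v(u)^2\le s^2\|u\|^2$. So the new sum is at most $s\sum_v\zeta_vu_v^2$, where $\zeta_v=g_v^2+|g'_v|+\frac12$. After subtracting $\Lambda\|u\|^2$, its maximum is at most
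$$\sum_v\max(s\zeta_v-\Lambda,0)\le\sum_v\min(s\zeta_v,\,s^3\zeta_v^3/\Lambda^2).$$
Taking expectations proves the lemma.
\end{proof}

\medskip\noindent{\em Parameters.}
Let $L=\lfloor\frac1{20}\log_2D\rfloor$ and $R=8^L$, and let $\kappa$ be the largest multiple of $2^L$ with $8L\kappa^2\le D$. Put
$$\Delta=L\kappa^2,\qquad\eta=\frac1{\Delta R^2},\qquad\lambda=k_0\kappa,$$
where $k_0\ge2$ is an absolute integer constant chosen at the end. The notation $o(\cdot)$ refers to $D\to\infty$. For large $D$ we have $\kappa\ge2^{9L}$, $\lambda R=o(\kappa^2)$ and $L\kappa=\Theta(\sqrt{D\log D})$. Given an $\eta$-smooth system with $m_0$ entries, let $\nu=R\Delta^2m_0$. The index $\ell$ now runs from $1$ to $L$, and again $r=2^\ell$.

\medskip\noindent{\em Blocks.}
Create a class $Y$ of $L\nu$ variables, split into blocks of size $R$. For each $\ell$ create classes $U_\ell$ and $U'_\ell$ of $\nu$ variables each, split into blocks of size $r$. Label the blocks of $Y$ with first labels of the system, those of $U_\ell$ with second labels, and those of $U'_\ell$ with third labels. In each class, use every label in proportion to its frequency in the list. Each label that is used then appears on at least $\Delta^2$ blocks of the class. In every block, tag half of the variables with $1$ and half with $-1$.

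\medskip\noindent{\em Main clauses.}
For each $\ell$ and each block $I$ of $Y$, draw $\Delta/(Lr^2)$ independent {\em samples} $(I,J,J',\sigma)$ {\em of level $\ell$} as follows. Choose a uniformly random entry $(a,b,c,\sigma)$ among those in which $a$ is the label of $I$. Then choose a uniformly random block $J$ of $U_\ell$ with label $b$, and independently a uniformly random block $J'$ of $U'_\ell$ with label $c$. If $I$ is also taken uniformly, then the entry of the list is uniform, and so are $J$ and $J'$. Level $\ell$ has $n_\ell=\nu\Delta/(Rr^2)$ samples, and each block of $U_\ell$ or $U'_\ell$ lies in $d_\ell=\Delta/(Rr)\ge\kappa$ of them on average.

For each sample and all $y\in I$, $u\in J$, $u'\in J'$, with tags $i,j,k$ respectively, add the clause whose literals have values $ij\,y$, $jk\,u$ and $\sigma ki\,u'$. When (\ref{eq:clause}) is summed over these clauses, the linear and quadratic terms cancel because the tags in each block sum to zero. What remains is
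\begin{equation}\label{eq:gadget}
\sigma\Bigl(\sum_{y\in I}y\Bigr)\Bigl(\sum_{u\in J}u\Bigr)\Bigl(\sum_{u'\in J'}u'\Bigr).
\end{equation}
The number of main clauses is $m_1=L\nu\Delta$.

\medskip\noindent{\em Penalty clauses.}
There are at most $\frac32L\nu R$ pairs of variables that share a block. Split these pairs into as few groups of size at most $\kappa^2$ as possible, and give each group $\lambda$ new variables. This uses at most $L\nu$ new variables. For each pair $\{x,x'\}$ and each new variable $w$ of its group, add the clause whose literals have values $sx$, $sx'$ and $s'w$, where $s,s'$ are fresh uniform signs. For a fixed assignment, the mean of (\ref{eq:clause}) for this clause is $-xx'$. The number of penalty clauses is $m_2\le\frac32\lambda L\nu R=o(L\nu\kappa^2)$.

\medskip\noindent{\em Pruning.}
Delete the clauses of each sample that has the same $I$ and $J$ as another sample. Also delete those of each sample of level $\ell$ whose block $J$ or $J'$ lies in more than $7d_\ell$ samples. The resulting formula $F$ is simple, and its degree is at most $7\Delta+\lambda R\le D$.

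A given sample is deleted for the first reason with probability at most $\Delta/\Delta^2$, and for the second with probability at most $2\cdot2^{-6\kappa}$ by Chernoff's bound. So at most $2L\nu$ clauses are deleted on average, and with probability at least $0.9$ at most $20L\nu$ are. In that case $F$ has $m=(1+o(1))m_1$ clauses.

\medskip\noindent{\em Proof of (i).}
The bias is attained by $\pm1$-valued functions $\phi,\psi,\chi$. Give every variable in a block the value of the block's label, and set the new variables arbitrarily. If a sample comes from an entry with $\sigma\phi(a)\psi(b)\chi(c)=1$, then each of its clauses has an odd number of true literals and is satisfied. So on average at most $\eta m_1/2$ main clauses are violated, and with probability at least $0.9$ at most $5\eta m_1$ are. Since $m_2=o(m_1)$, we have $\sat(F)\ge(1-o(1))m$ with probability at least $0.8$.

\medskip\noindent{\em Proof of (ii).}
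Let $f$ be the polynomial of the formula before pruning. Given an assignment, let $t_I$ be its average on the block $I$ of $Y$. Let $\alpha=\alpha(t)\ge1$ be such that the mean of $t_I^2$ over all $I$ is $(\alpha-1)/R$. With $\Lambda=\kappa/R$, define
$$\Psi_\ell(t)=\max_u\Bigl(\sum\sigma t_Iu_Ju_{J'}-\Lambda\|u\|^2\Bigr),\qquad\Psi(t)=\sum_\ell Rr^2\Psi_\ell(t).$$
Here the inner sum is over the samples of level $\ell$, and $u$ assigns a number in $[-1,1]$ to each of the $2\nu/r$ blocks of $U_\ell$ and $U'_\ell$.

For a fixed assignment, the mean contribution of the penalty clauses to $f$ is
$$\frac\lambda2\sum_B\Bigl(|B|-\Bigl(\sum_{x\in B}x\Bigr)^2\Bigr),$$
where $B$ runs over all blocks. There are at most $2^{4L\nu}$ assignments, and $m_2=o(L\nu\kappa^2)$. So by McDiarmid's inequality, with probability $1-o(1)$ the true contribution exceeds its mean by at most $8L\nu\kappa$ for every assignment. The block sizes add up to $3L\nu$, and the squared sums of the blocks of $Y$ add up to $L\nu(\alpha-1)$. Using (\ref{eq:gadget}) and $\lambda/2\ge\kappa$, we conclude that every assignment satisfies
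\begin{equation}\label{eq:upper}
f\le2\lambda L\nu-\frac\lambda2L\nu\alpha+\Psi(t)+8L\nu\kappa.
\end{equation}

We claim that for each fixed $t$,
\begin{equation}\label{eq:claim}
\E\Psi(t)\le C_1L\nu\kappa\alpha,
\end{equation}
where $C_1$ is an absolute constant that does not depend on $k_0$.

Fix $\ell$. For each $u$, the mean of $\sum\sigma t_Iu_Ju_{J'}$ is at most $\eta n_\ell$; to see this, apply the bound on the bias to the averages of $t$ and $u$ over the blocks with each label. The samples are independent. Comparing them with an independent copy and inserting independent uniform signs $\xi$, one for each sample, gives
\begin{equation}\label{eq:symm}
\E\Psi_\ell(t)\le\eta n_\ell+2\,\E\max_u\Bigl(\sum\xi\sigma t_Iu_Ju_{J'}-\frac\Lambda2\|u\|^2\Bigr).
\end{equation}

The {\em load} of a block $J$ of $U_\ell$ is the sum of $t_I^2$ over the samples that contain $J$. Its mean is $d_\ell\,\E[t_I^2\mid J]$, where the conditional expectation refers to a sample with uniform $I$. As a function of a uniform $J$, this conditional expectation has mean $(\alpha-1)/R$, and by smoothness it has variance at most $\eta$. By Chebyshev's inequality it exceeds $\alpha/R$ for at most a fraction $\eta R^2=1/\Delta$ of the blocks $J$. Every other block has mean load at most
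$$\omega=d_\ell\alpha/R=\Lambda^2\rho_\ell,\qquad\mbox{where }\rho_\ell=L\alpha/r.$$
Note that $\omega\ge\kappa$. Given that a particular sample contains such a block, the load of the block exceeds $7\omega$ with probability at most $2^{-6\kappa}$. The same holds for $U'_\ell$. So on average at most $4n_\ell/\Delta$ samples contain a block of load more than $7\omega$.

Each of these samples contributes at most $1$ to the maximum in (\ref{eq:symm}). To the others we apply Lemma \ref{lem:signs}, conditionally on all the samples, with weights $\sigma t_I$ and $s^2=7\omega$. This gives
$$\E\Psi_\ell(t)=O\Bigl(\frac{n_\ell}\Delta+\frac\nu r\Lambda\min(\rho_\ell^{1/2},\rho_\ell^{3/2})\Bigr),$$
and hence
$$Rr^2\,\E\Psi_\ell(t)=O\Bigl(\nu+L\nu\kappa\alpha\min(\rho_\ell^{-1/2},\rho_\ell^{1/2})\Bigr).$$
The numbers $\rho_\ell$ form a geometric progression with ratio $\frac12$, so the last minima have a bounded sum over $\ell$. This proves (\ref{eq:claim}).

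It remains to treat all $t$ at once. Redrawing a sample of level $\ell$ with first block $I$ changes $\Psi(t)$ by at most $2Rr^2|t_I|$. The squares of these bounds sum to at most
$$\sum_\ell4R^2r^4n_\ell\,\frac\alpha R\le8\cdot4^L\nu\Delta\alpha.$$
By McDiarmid's inequality, $\Psi(t)$ exceeds $(C_1+1)L\nu\kappa\alpha$ with probability at most $\exp(-L\nu/4^{L+1})$. Only $(R+1)^{L\nu/R}$ vectors $t$ arise from assignments, and $R=8^L$. So with probability $1-o(1)$ we have $\Psi(t)\le(C_1+1)L\nu\kappa\alpha$ for all of them.

Choose $k_0\ge2(C_1+1)$. Then (\ref{eq:upper}) gives $f\le(2k_0+8)L\nu\kappa$ for every assignment. Deleting $20L\nu$ clauses changes $f$ by $O(L\nu)$, and $L\nu\kappa=m_1/(L\kappa)$. So with probability at least $0.9-o(1)$ we have $\sat(F)-\frac78m=O(m/\sqrt{D\log D})$. \qed

\section{Discussion}\label{sec:disc}

In case (i) of Proposition \ref{prop:three} the intended assignment violates some penalty clauses. This does not matter for the advantage (\ref{eq:adv}), but it means that the construction does not improve Trevisan's bound on the ordinary approximation ratio $\sat_x(F)/\sat(F)$.

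Our algorithm allows repeated constraints and counts the degree with multiplicity. If constraints have arbitrary weights and $D$ bounds only their number at each variable, then Lemma \ref{lem:tensor} still applies but Lemma \ref{lem:peel} does not. Can the advantage still be approximated within $O(\sqrt{D\log D})$ in that setting?

Finally, the assignments of \cite{GJSY} and \cite{Has00} are found deterministically, whereas ours are not. We do not know a deterministic polynomial-time algorithm that attains (\ref{eq:main}) when $D$ is part of the input.

\end{document}
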